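\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sfb}{\mathsf{b}}

\title{A shorter route to HK and GL}
\author{Claude}
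\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matui recently compared homology with $K$-theory
for free Cantor actions of poly-$\Z$ groups of small Hirsch length,
and proved gap-labelling up to a factor of two for many of these groups,
among them $\Z^4$ and $\Z^5$.
We give a short proof of these results.
It keeps Matui's induction on the Hirsch length, but needs no
almost finiteness, topological full groups, Kirchberg algebras
or mapping tori.
The factor of two comes from the algebraic $K$-group $K_1(\Z)=\{\pm1\}$,
and the traces of the classes arising from first cohomology
are found by averaging a cocycle.
The actions need not be free, and the factor of two disappears
for orientable groups of Hirsch length three.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{What does HK assert?\nopunct}

An ample groupoid $\cG$ satisfies HK if
\[
K_i(C^*_r(\cG))\cong\bigoplus_{j\geq0}H_{i+2j}(\cG),\qquad i=0,1.
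\]
Matui conjectured this for minimal effective groupoids \cite{Ma16}.
There are counterexamples \cite{Sc,De},
even among odometers built from flat manifolds of dimension four,
whereas such odometers satisfy HK in dimension at most three \cite{Ch}.
For torsion-free amenable groupoids,
the spectral sequence of Proietti and Yamashita \cite{PY} settles the case
where $H_2(\cG)$ is free and the higher groups vanish.
Beyond that range, differentials and extension problems intervene.

\subsection{What does GL assert?\nopunct}

Let an amenable group $\Gamma$ act on a Cantor set $X$,
and put $\cG:=X\rtimes\Gamma$.
Each $\nu$ in the set $M(\cG)$ of invariant probability measures
defines a trace $\tau_\nu$ on $C^*_r(\cG)$.
These traces give the dimension map
\[
D:K_0(C^*_r(\cG))\to\Aff(M(\cG)),\qquad D(c)(\nu):=\tau_{\nu,*}(c).
\]
For $f\in C(X,\Z)$ put $\hat f(\nu):=\int f\,d\nu$,
and let $R$ be the group of all the functions $\hat f$.
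Clearly $R\subset\Ima D$.
One says that GL holds if $\Ima D=R$,
and that it holds up to a factor of two if $\Ima D\subset\frac12R$.

For $\Z^N$ this is Bellissard's gap-labelling problem.
The case $N=3$ is due to Bellissard, Kellendonk and Legrand \cite{BKL}.
The published arguments for general $N$ assume
an integrality property of the Chern character which can fail \cite{LRT}.
For tiling spaces, they give GL
up to a factor of $\lceil N/2\rceil!$ \cite[Remark 9.6]{ADRS}.
In \cite{Ma26}, Matui obtained the factor two for $\Z^5$
and treated many noncommutative groups as well.

\subsection{Main results and methods}

We regard a poly-$\Z$ group of Hirsch length $n$ as given
together with a decomposition into $n$ successive semidirect products
by $\Z$, the last of which is $\Gamma=\Lambda\rtimes_\theta\Z$.
Call $\sfb\in K_n(C^*(\Gamma))$ a \emph{fundamental class}
if its Pimsner--Voiculescu boundary $\partial\sfb$ is
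a fundamental class of $\Lambda$;
the fundamental classes of the trivial group are $\pm[1]$.
Thus $\Gamma$ has a fundamental class exactly when
$\theta$ fixes one of $\Lambda$.
Every $\Z^N$ has one.
For $n=3$ the condition says that $\Lambda=\Z^2$ and $\det\theta=1$,
which is class (3a) of \cite{Ma26}.

For $j=0,1$ there are comparison maps $\mu_j:H_j(\cG)\to K_j(C^*_r(\cG))$
and, given a fundamental class, $\mu^j:H^j(\cG)\to K_{n-j}(C^*_r(\cG))$.
They are recalled in Sections 3 and 4.
We write $V^\theta$ and $V_\theta$ for
the kernel and the cokernel of $\id-\theta$ on an abelian group $V$.
With $\cH:=X\rtimes\Lambda$, we consider sequences
\begin{gather}
0\to H_0(\cG)\oplus H_2(\cH)_\theta\to K_0(C^*_r(\cG))
\to H_1(\cH)^\theta\oplus H_4(\cG)\to0,\label{even}\\
0\to H_1(\cG)\oplus H_3(\cH)_\theta\to K_1(C^*_r(\cG))
\to H_2(\cH)^\theta\to0,\label{odd}
\end{gather}
in which $H_0(\cG)$ and $H_1(\cG)$ are mapped by $\mu_0$ and $\mu_1$.

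\begin{theorem}\label{main}
Let a poly-$\Z$ group $\Gamma=\Lambda\rtimes_\theta\Z$ of Hirsch length $n$
act on a Cantor set $X$, not necessarily freely.
\begin{enumerate}
\item If $n\leq2$, then HK and GL hold.
\item Let $n=3$.
There are exact sequences \eqref{even} and \eqref{odd},
the second of which splits, and GL holds up to a factor of two.
If $\Gamma$ has a fundamental class, then the maps
\begin{align*}
\mu_0\oplus\mu^1&:H_0(\cG)\oplus H^1(\cG)\to K_0(C^*_r(\cG)),\\
\mu_1\oplus\mu^0&:H_1(\cG)\oplus H^0(\cG)\to K_1(C^*_r(\cG))
\end{align*}
are isomorphisms, and both HK and GL hold.
\item Let $n=4$, and suppose that $\Lambda$ has a fundamental class $\sfb$
with $\theta\sfb=\ep\sfb$, where $\ep=\pm1$.
There are exact sequences \eqref{even} and \eqref{odd}.
If $\ep=1$, then
$\mu_1\oplus\mu^1:H_1(\cG)\oplus H^1(\cG)\to K_1(C^*_r(\cG))$
is an isomorphism for every fundamental class of $\Gamma$.
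If $\ep=-1$ or $\Gamma=\Lambda\times\Z$,
then GL holds up to a factor of two.
\item If $n=5$ and $\Gamma$ has a fundamental class,
then $\mu_1$ is injective.
For $\Gamma=\Z^5$, GL holds up to a factor of two.
\end{enumerate}
\end{theorem}

For free actions, these are the main results of \cite[Sections 5--6]{Ma26},
except that GL in class (3a) is proved there
only up to a factor of two when $\Gamma\neq\Z^3$.

The plan of comparing exact sequences, the maps $\mu^j$,
and the use of the trace formula are Matui's.
We quote no result of \cite{Ma26}.
The proof becomes shorter in three ways.

First, \cite{Ma26} controls $H_1$ through almost finiteness of the action,
surjectivity of the index map on the topological full group,
and generation of its kernel by transpositions.
None of these three theorems is needed.
B\"onicke, Dell'Aiera, Gabe and Willett \cite{BDGW},
following ideas of Putnam, construct $\mu_1$ from relative $K$-theory.
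We carry out their construction in \emph{algebraic} $K$-theory.
A homology class then determines a matrix
up to elementary matrices and a sign,
and the factor of two can be read off at once.

Second, for $\Z^3$ and $\Z^5$, \cite{Ma26} develops
a further set of comparison maps on mapping tori
and pairs their values with cyclic $N$-cocycles.
We compute the trace of $\mu^1$ directly (Proposition \ref{average}).
This computation does not need $\Gamma$ to be abelian.

Third, one table gives all the isomorphisms,
and one natural splitting in Hirsch length two
treats the three classes of Hirsch length three together,
with no description of the automorphisms of the Klein bottle group.

The tools used are the Wang and Pimsner--Voiculescu sequences,
the trace formula, Bass's exact sequence of a ring homomorphism,
and Poincar\'e duality.
The assembly map for the group $\Lambda$ appears once,
to justify a sign that is used implicitly in \cite{Ma26}
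when the sequences in (3) are written homologically.
No assertion about GL in Theorem \ref{main} depends on it.
Section 6, which is independent of the rest, adds
a second proof of the gap-labelling statements for $\Z^N$
that works for every $N$.

\section{Preliminaries}

\subsection{Notation}

From now on $X$ may be any nonempty compact metrizable
totally disconnected space; the case of a point will be useful.
Put
\[
P:=C(X,\Z),\qquad A:=C(X)\rtimes\Gamma,\qquad B:=C(X)\rtimes\Lambda.
\]
Then $A=C^*_r(\cG)$, $H_j(\cG)=H_j(\Gamma,P)$ and $H^j(\cG)=H^j(\Gamma,P)$.
The canonical unitaries are written $u_g$.
Let $t\in\Gamma$ be the generator of the factor $\Z$, and put $u:=u_t$.
Every automorphism induced by $t$ is denoted by $\theta$.
The letter $U$ always stands for a clopen subset of $X$.
A construction is called \emph{natural} if it commutes with
automorphisms of the action, that is, with compatible pairs consisting of
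a homeomorphism of $X$ and an automorphism of the group.

Traces are extended to matrices without normalization.
If $\tau$ is the canonical trace of $C^*(\Gamma)\subset A$, then
\begin{equation}\label{product}
\tau_\nu(fx)=\hat f(\nu)\,\tau(x),\qquad f\in P,\ x\in C^*(\Gamma).
\end{equation}

\subsection{Exact sequences}

The Wang sequences of group homology and cohomology
\cite[Chapter VII]{Br} and the Pimsner--Voiculescu sequence \cite{PV} read
\begin{gather}
0\to H_j(\cH)_\theta\to H_j(\cG)
\xrightarrow{\ \delta\ }H_{j-1}(\cH)^\theta\to0,\label{ho}\\
0\to H^{j-1}(\cH)_\theta\xrightarrow{\ \delta\ }H^j(\cG)
\xrightarrow{\ \res\ }H^j(\cH)^\theta\to0,\label{co}\\
0\to K_i(B)_\theta\xrightarrow{\ \iota\ }K_i(A)
\xrightarrow{\ \partial\ }K_{i-1}(B)^\theta\to0.\label{PV}
\end{gather}
By \eqref{ho} and induction, $H_j(\cG)=0$ for $j>n$,
and $H_n(\cG)$ embeds in the free abelian group $P$, so it is free.

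We recall the definition of $\partial$.
Let $\sigma$ be the unilateral shift,
and let $\cT\subset A\otimes C^*(\sigma)$ be generated by
$B=B\otimes1$ and the isometry $S:=u\otimes\sigma$.
Put $e:=1-SS^*$.
There is a surjection $\cT\to A$ with $S\mapsto u$, and the map
$x\mapsto xe$ identifies $K_*(B)$ with the $K$-theory of its kernel.
Then $\partial$ is the boundary map of this extension.
We fix its sign so that
\begin{equation}\label{index}
\partial[w]=[1-\tilde w\tilde w^*]-[1-\tilde w^*\tilde w]
\end{equation}
when a unitary matrix $w$ over $A$ lifts to
a partial isometry $\tilde w$ over $\cT$.
Let $\psi:B\rtimes\Z\to B'\rtimes\Z$ be a $*$-homomorphism
between any two such crossed products. Then
\begin{equation}\label{nat}
\psi(B)\subset B'\ \text{ and }\ \psi(u)\in B'u'
\quad\Longrightarrow\quad\partial\psi_*=\psi_*\partial,
\end{equation}
because $\psi\otimes\id$ maps $\cT$ to $\cT'$ and $xe$ to $\psi(x)e'$.

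\subsection{The trace formula}

The determinant \cite{HS} of a piecewise smooth path
$\gamma:[0,1]\to GL_k(A)$ is the function
\[
d_\gamma(\nu):=\frac1{2\pi i}\int_0^1\tau_\nu(\gamma'(s)\gamma(s)^{-1})\,ds.
\]
It is additive under pointwise products
and invariant under homotopies with fixed endpoints.
For a loop it equals $D(c)$,
where $c\in K_0(A)$ corresponds to the loop under Bott periodicity.

Let $w\in M_k(B)$ be unitary,
and let $\gamma$ be a path in $GL_k(B)$ from $w$ to $\theta(w)$.
Pimsner's trace formula
(\cite{Pi}; see also \cite[Theorem 10.10.4]{Bl} and its proof) says that
\begin{equation}\label{trace}
c\in K_0(A),\ \partial c=[w]
\quad\Longrightarrow\quad D(c)\in\pm d_\gamma+D(\iota K_0(B)),
\end{equation}
with a sign depending only on conventions.
The formula is usually stated for one trace at a time,
but the element of $K_0(B)$ can be chosen independently of $\nu$.
Indeed, $K_0(B)$ is countable, so by Baire's theorem one element works
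on a nonempty open subset of $M(\cG)$,
and affine functions that agree on such a set agree everywhere.

\section{Homology comparison maps}

The map $\mu_0:H_0(\cG)\to K_0(A)$ sends $[1_U]$ to $[1_U]$,
so $R=\Ima(D\mu_0)$.

Let $Q$ be the group of $1$-chains of the bar complex modulo boundaries.
It is generated by symbols $f[g]$ with $f\in P$ and $g\in\Gamma$,
which are additive in $f$ and satisfy
\begin{equation}\label{bar}
f[gh]=f[g]+(g^{-1}f)[h].
\end{equation}
The group $H_1(\cG)$ is the kernel of $Q\to P$, $f[g]\mapsto g^{-1}f-f$.
The map $\delta:H_1(\cG)\to H_0(\cH)$ is the restriction of
the homomorphism on $Q$ which kills $f[g]$ for $g\in\Lambda$
and sends $f[t]$ to $[f]$.

Write $K_1^\alg$ for $GL_\infty$ modulo
the subgroup generated by elementary matrices.
The inclusion of rings $P\subset A$ has an exact sequence
\cite[Chapter VII, \S5]{Ba}
\begin{equation}\label{Bass}
K_1^\alg(P)\to K_1^\alg(A)\to K_0(P,A)\to K_0(P).
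\end{equation}
Here $K_0(P,A)$ is generated by the isomorphism classes of
triples $(E,\alpha,F)$, where $E$ and $F$ are
finitely generated projective $P$-modules and
$\alpha:E\otimes_PA\to F\otimes_PA$ is an isomorphism.
The relations are additivity under direct sums and under composition.
In particular, a partial isometry $v\in M_k(A)$ with $v^*v,vv^*\in M_k(P)$
has a class $\langle v\rangle\in K_0(P,A)$.
This class vanishes if $v\in M_k(P)$,
and its image in $K_0(P)$ is $[v^*v]-[vv^*]$.
The middle map of \eqref{Bass} sends a unitary $w$ to $\langle w\rangle$.
Since $P$ is an increasing union of rings $\Z^m$,
the rank identifies $K_0(P)$ with $P$,
and $K_1^\alg(P)$ is the group $C(X,\{\pm1\})$ of signs.

The assignment $1_U[g]\mapsto\langle1_Uu_g\rangle$ is additive in $U$
and respects \eqref{bar}.
It therefore defines a homomorphism $Q\to K_0(P,A)$,
which commutes with the two maps to $P$.
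Passing to kernels, we obtain
\[
\mu_1^\alg:H_1(\cG)\to K_1^\alg(A)/\{\text{signs}\}.
\]
Let $\mu_1$ be its composition with the canonical map to $K_1(A)$.
This is the map of \cite[Theorem 4.7]{BDGW}, which is defined by
the same formula in topological relative $K$-theory.
By construction, $\mu_0$, $\mu_1^\alg$ and $\mu_1$ are natural
and commute with the maps induced by $\cH\subset\cG$.

To represent $\mu_1^\alg(h)$ by a unitary,
note that $-f[g]=(g^{-1}f)[g^{-1}]$.
Hence $h\in H_1(\cG)$ is a sum of symbols $1_U[g]$,
and by \eqref{bar} each $g$ may be taken from
any given symmetric generating set.
Let $v$ be the diagonal matrix of the corresponding elements $1_Uu_g$.
As $h$ is a cycle, the diagonal projections $p:=vv^*$ and $q:=v^*v$
have the same rank at every point of $X$.
So there is a matrix $y$ over $P$ with $y^*y=p$ and $yy^*=q$.
The unitary
\begin{equation}\label{unitary}
w:=vy+1-p
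\end{equation}
satisfies $\langle w\rangle=\langle v\rangle$,
and thus represents $\mu_1^\alg(h)$.

\begin{proposition}\label{hocommute}
On $H_1(\cG)$ we have $\partial\mu_1=\mu_0\delta$.
\end{proposition}

\begin{proof}
Use the generating set $\Lambda\cup\{t,t^{-1}\}$.
Then $v=v_0\oplus p_+u\oplus u^*p_-$, where $v_0$ is a matrix over $B$
and $p_\pm$ are diagonal projections over $P$,
and $\mu_0\delta(h)=[p_+]-[p_-]$.
The lift $\tilde v:=v_0\oplus p_+S\oplus S^*p_-$ satisfies
$\tilde v\tilde v^*=p-p_+e$ and $\tilde v^*\tilde v=q-p_-e$.
Applying \eqref{index} to $\tilde w:=\tilde vy+1-p$ gives
$\partial[w]=[p_+]-[p_-]$.
\end{proof}

The next proposition is the only source of the factor of two.

\begin{proposition}\label{half}
If $h\in H_1(\cH)^\theta$ and $c\in K_0(A)$ satisfy $\partial c=\mu_1(h)$,
then $D(c)\in\frac12R+D(\iota K_0(B))$.
\end{proposition}

\begin{proof}
Represent $\mu_1^\alg(h)$ by a unitary matrix $w$ over $B$,
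as in \eqref{unitary}.
By naturality, $\theta(w)$ represents the same class.
After enlarging the matrices, we therefore have
\[
\theta(w)=\exp(\pi i1_U)(1+x_1)\cdots(1+x_m)\,w,
\]
where $1_U$ is placed in the upper left corner
and each $x_j$ has a single nonzero entry, off the diagonal.
The path
\[
\gamma(s):=\exp(\pi is1_U)(1+sx_1)\cdots(1+sx_m)\,w
\]
joins $w$ to $\theta(w)$.
The logarithmic derivative of $1+sx_j$ is $x_j$, which has trace zero.
So $d_\gamma=\frac12\hat1_U$, and \eqref{trace} applies.
\end{proof}

\section{Cohomology comparison maps}

We recall Matui's maps $\mu^j:H^j(\cG)\to K_{i-j}(A)$
associated with an arbitrary class $\sfb\in K_i(C^*(\Gamma))$.
For invariant $U$, let $\mu^0(1_U)$ be the image of $\sfb$
under the $*$-homomorphism $C^*(\Gamma)\to A$, $x\mapsto1_Ux$.
This extends additively to $H^0(\cG)=P^\Gamma$.
A $1$-cocycle $\xi:\Gamma\to P$ defines an action $\alpha$ of
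the unit circle $\T$ on $A$ by $\alpha_z(fu_g):=z^{\xi(g)}fu_g$,
and hence a $*$-homomorphism
\[
\alpha_\xi:C^*(\Gamma)\to C(\T,A),\qquad\alpha_\xi(x)(z):=\alpha_z(x).
\]
Let $\mu^1[\xi]$ be the second component of $(\alpha_\xi)_*\sfb$
in $K_i(C(\T,A))=K_i(A)\oplus K_{i-1}(A)$.
This is additive in $\xi$: apply to
$u_g\mapsto z_1^{\xi(g)}z_2^{\eta(g)}u_g$ a homotopy from
the diagonal of $\T^2$ to the concatenation of the coordinate circles.
It vanishes if $\xi(g)=f-gf$, since then $\alpha_\xi$ is conjugate
to the constant embedding by the unitary $z^f$.

Both maps are additive in $\sfb$ and are respected by transport of structure.
So for the maps of $\cH$ associated with $\sfb\in K_*(C^*(\Lambda))$,
and for $\ep=\pm1$,
\begin{equation}\label{twist}
\theta\sfb=\ep\sfb\quad\Longrightarrow\quad\theta\mu^j=\ep\mu^j\theta.
\end{equation}

\begin{proposition}\label{cocommute}
Use any $\sfb\in K_i(C^*(\Gamma))$ for $\cG$,
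and use $\partial\sfb$ for $\cH$. Then
\[
\partial\mu^j=\pm\mu^j\res\quad(j=0,1),\qquad\mu^1\delta=\pm\iota\mu^0,
\]
with signs depending only on the degrees.
\end{proposition}

\begin{proof}
The first formula is \eqref{nat} for $x\mapsto1_Ux$ and for $\alpha_\xi$.

For the second, let $U$ be $\Lambda$-invariant.
The class $\delta(1_U)$ is represented by the cocycle
with $\xi|\Lambda=0$ and $\xi(t)=1_U$.
Suppose that $i=1$, and write $\partial\sfb=[p]-m[1]$
with $p$ a projection over $C^*(\Lambda)$.
This class is fixed by $\theta$.
After adding an identity block to $p$ and increasing $m$, we find
a matrix $v$ over $C^*(\Lambda)$ with $vv^*=p$ and $v^*v=\theta(p)$.
The unitary $w:=vu+1-p$ has $\partial[w]=[p]$ by \eqref{index}.
Hence $\sfb\equiv[w]-m[u]$ modulo $\iota K_1(C^*(\Lambda))$.
Both sides of the formula are additive in $\sfb$
and vanish for $\sfb$ in this subgroup.
Since $u$ is the case $p=v=1$ of $w$, we may assume that $\sfb=[w]$.
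Now, as in \cite{Ma26},
\[
\alpha_z(w)=(z1_Up+1-1_Up)\,w,
\]
and the first factor is the Bott loop of the projection $1_Up$,
whose class is $\iota\mu^0(1_U)$.

The same argument works after all the algebras are tensored with $C(\T)$,
carrying the trivial action.
The resulting formula contains the case $i=0$ as a direct summand.
\end{proof}

We turn to traces.
The trace of $\mu^1[\xi]$ depends only on the average of $\xi$.

\begin{proposition}\label{average}
Let $\sfb\in K_1(C^*(\Gamma))$.
Suppose that $\tau$ takes integer values on $K_0(C^*(\Ker\phi))$
for every surjective homomorphism $\phi:\Gamma\to\Z$.
Then $D(\mu^1(H^1(\cG)))\subset R$.
\end{proposition}

\begin{proof}
Represent $\sfb$ by a finite sum $w=\sum_gw_gu_g$, with $w_g\in M_k(\C)$,
that is invertible over $C^*(\Gamma)$.
Then $D(\mu^1[\xi])$ is the determinant of the loop $z\mapsto\alpha_z(w)$.
The action $\alpha$ preserves each $\tau_\nu$, so the integrand is constant.
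Evaluating it at $z=1$ and using \eqref{product}, we get
\begin{equation}\label{mean}
D(\mu^1[\xi])=\sum_g\widehat{\xi(g)}\,\tau(w_gu_gw^{-1}).
\end{equation}
The measures are invariant, so $g\mapsto\widehat{\xi(g)}$ is
a homomorphism $\Gamma\to R$.
Its image is finitely generated and torsion-free.
In a basis $r_1,\dots,r_m$ of the image we have
$\widehat{\xi(g)}=\sum_l\phi_l(g)r_l$,
with surjective homomorphisms $\phi_l:\Gamma\to\Z$.
Regard $\phi_l$ as a cocycle for the action on a point.
Comparing \eqref{mean} for $\xi$ and for the $\phi_l$ gives
\[
D(\mu^1[\xi])=\sum_l\tau_*(\mu^1[\phi_l])\,r_l.
\]
For the decomposition $\Gamma=\Ker\phi_l\rtimes\Z$ we have
$[\phi_l]=\delta(1)$.
By Proposition \ref{cocommute},
$\mu^1[\phi_l]$ comes from $K_0(C^*(\Ker\phi_l))$,
so its trace is an integer.
\end{proof}

The last proposition combines two computations
from the proof of \cite[Theorem 5.16]{Ma26}.

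\begin{proposition}\label{top}
Let $\sfb\in K_1(C^*(\Lambda))$ and $f\in H^0(\cH)$ satisfy
$\theta\sfb=\ep\sfb$ and $\theta f=\ep f$.
Suppose that $\ep=-1$, or that $\ep=1$ and $\Gamma=\Lambda\times\Z$.
If $c\in K_0(A)$ satisfies $\partial c=\mu^0(f)$,
then $D(c)\in D(\iota K_0(B))$.
\end{proposition}

\begin{proof}
For a unitary matrix $v$ over $C^*(\Lambda)$,
put $v^f:=\sum_{m\in\Z}1_{f^{-1}(m)}v^m$.
Choose $v$ representing $\sfb$ and, after enlarging the matrices,
a unitary path $\gamma$ over $C^*(\Lambda)$ from $v$ to $\theta(v)^\ep$.
Then $v^f$ represents $\mu^0(f)$,
and $\gamma^f$ joins $v^f$ to $\theta(v)^{\ep f}=\theta(v^f)$.
By \eqref{product}, $d_\gamma$ is a constant and
$d_{\gamma^f}=d_\gamma\hat f$.
If $\ep=-1$, then $\hat f=0$ by invariance of the measures.
If $\Gamma=\Lambda\times\Z$, we take $\gamma$ constant.
In both cases $d_{\gamma^f}=0$, and \eqref{trace} applies.
\end{proof}

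\section{Actions of poly-$\Z$ groups}

We now prove Theorem \ref{main}.
Write $[V\,|\,W]$ for an extension
with subgroup $V_\theta$ and quotient $W^\theta$.
In the table below, groups outside brackets are those of $\cG$,
and groups inside brackets are those of $\cH$.
Each bracket is obtained from \eqref{ho} and \eqref{co}
by taking direct sums.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
n & K_0(A) & K_1(A)\\ \hline
0 & H_0,\quad H^0 & 0\\ \hline
1 & H_0=[H_0\,|\,0] & H_1=[0\,|\,H_0]\\
  & H^1=[H^0\,|\,0] & H^0=[0\,|\,H^0]\\ \hline
2 & H_0\oplus H^0=[H_0\,|\,H^0] & H_1=[H_1\,|\,H_0]\\
  & & H^1=[H^0\,|\,H^1]\\ \hline
3 & H_0\oplus H^1=[H_0\oplus H^0\,|\,H^1]
  & H_1\oplus H^0=[H_1\,|\,H_0\oplus H^0]\\ \hline
4 & & H_1\oplus H^1=[H_1\oplus H^0\,|\,H_0\oplus H^1]
\end{array}
\]

\begin{proposition}\label{table}
Suppose that $n\leq4$ and that $\Gamma$ has a fundamental class.
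Then the comparison maps send each entry of row $n$
isomorphically onto the $K$-group at the head of its column.
\end{proposition}

\begin{proof}
Row $0$ says that $K_0(C(X))=P$ and $K_1(C(X))=0$.
In every later entry $[V\,|\,W]$,
the group $V$ occurs in the preceding row in the same column,
and $W$ occurs in the preceding row in the other column.
By induction, the comparison maps of $\cH$ are isomorphisms on $V$ and $W$.
They commute with $\theta$ by \eqref{twist},
because $\theta$ fixes $\partial\sfb$.
By Propositions \ref{hocommute} and \ref{cocommute},
the comparison maps of $\cG$ give a morphism
from the extension $[V\,|\,W]$ to \eqref{PV}.
On the two ends it is induced by the maps of $\cH$,
up to a sign on each summand.
The five lemma completes the induction.
\end{proof}

\subsection{Hirsch length less than three}

For $\Z$, Theorem \ref{main} (1) is row $1$ of the table.
For Hirsch length two it follows from the next lemma.

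\begin{lemma}\label{two}
Let $n=2$. Then $\mu_1$ is an isomorphism,
and there is a natural map $\mu_2:H_2(\cG)\to K_0(A)$ such that
$D\mu_2=0$ and $\mu_0\oplus\mu_2$ is an isomorphism.
\end{lemma}

\begin{proof}
We have $H_1=[H_1\,|\,H_0]$ and $H_0\oplus H_2=[H_0\,|\,H_1]$.
By row $1$ and the five lemma, $\mu_1$ is an isomorphism,
and it suffices to find a natural $\mu_2$ with
\begin{equation}\label{mu2}
\partial\mu_2=\mu_1\delta,\qquad D\mu_2=0.
\end{equation}
Let $a$ generate $\Lambda$.
We identify $H_1(\cH)$ with $P^\Lambda$ by $f[a]\leftrightarrow f$,
and $H_2(\cG)$ with $H_1(\cH)^\theta$ by $\delta$.

Suppose that $\Gamma=\Z^2$, so that $H_2(\cG)=P^\Gamma$.
Let $\beta\in K_0(C^*(\Z^2))$ be the Bott class,
of rank zero and with $\partial\beta=[u_a]$.
Let $\mu_2$ be the map $\mu^0$ associated with $\beta$.
For invariant $U$ we have
$\partial\mu_2(1_U)=[1_Uu_a+1-1_U]=\mu_1(1_U[a])$ by \eqref{nat},
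and $D\mu_2(1_U)=0$ by \eqref{product}.
The map $\mu_2$ is natural, since $H_2(\cG)$ is naturally
$P^\Gamma\otimes H_2(\Z^2,\Z)$ and an automorphism of $\Z^2$ acts
on both $\beta$ and $H_2(\Z^2,\Z)$ by its determinant.

Otherwise $tat^{-1}=a^{-1}$.
The subgroup $\Gamma':=\langle a,t^2\rangle\cong\Z^2$ is characteristic,
being the centralizer of the commutator subgroup.
Use primes for the objects belonging to $\Gamma'$,
and $\kappa$ for the maps induced by $\Gamma'\subset\Gamma$. Then
\begin{equation}\label{cover}
\delta\kappa=(\id+\theta)\delta',\qquad
\partial\kappa=(\id+\theta)\partial'.
\end{equation}
The first equation comes from $t^2-1=(1+t)(t-1)$.
For the second, the map $\cT'\to\cT$ given by $S'\mapsto S^2$
sends $xe'$ to $xe+S\theta^{-1}(x)eS^*$,
and $\theta^{-1}=\theta$ on the image of $\partial'$.

Under our identifications, $H_2(\cG)=\{f\in P^\Lambda\mid tf=-f\}$,
and $\kappa:H_2(\cG')=P^{\Gamma'}\to H_2(\cG)$ is $f\mapsto f-tf$.
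This map is onto, as $f=\kappa(\max\{f,0\})$ when $tf=-f$,
and its kernel is $P^\Gamma$.
On $P^\Gamma$, the map $\kappa\mu_2'$ is the map $\mu^0$
associated with $\kappa\beta\in K_0(C^*(\Gamma))$.
But $K_0(C^*(\Gamma))=\Z[1]$ by \eqref{PV},
and $\kappa\beta$ has trace zero, so $\kappa\beta=0$.
Hence $\mu_2\kappa:=\kappa\mu_2'$ defines a natural map $\mu_2$.
It satisfies \eqref{mu2} by \eqref{cover} and the case of $\Z^2$.
\end{proof}

\subsection{Hirsch length three}

The following observation serves for both $n=3$ and $n=4$.

\begin{lemma}\label{sequences}
Let $n\leq4$. Suppose that there are $\theta$-equivariant isomorphisms
\[
\mu_j\oplus\mu_{j+2}:H_j(\cH)\oplus H_{j+2}(\cH)\to K_j(B),\qquad j=0,1,
\]
extending $\mu_0$ and $\mu_1$.
Then there are exact sequences \eqref{even} and \eqref{odd},
whose first maps are induced by $\mu_j\oplus\iota\mu_{j+2}$.
\end{lemma}

\begin{proof}
By \eqref{ho}, $H_0(\cH)_\theta=H_0(\cG)$ and $H_3(\cH)^\theta=H_4(\cG)$,
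so \eqref{even} is just \eqref{PV} for $i=0$.
For $i=1$ we get $K_1(A)=[H_1\oplus H_3\,|\,H_0\oplus H_2]$,
whereas $H_1(\cG)\oplus H_3(\cH)_\theta=[H_1\oplus H_3\,|\,H_0]$.
By Proposition \ref{hocommute}, the map from the second extension
to the first is the identity on subgroups and the inclusion on quotients.
It is therefore injective with cokernel $H_2(\cH)^\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
Lemma \ref{two} for $\cH$ gives the hypothesis of Lemma \ref{sequences},
with $H_3(\cH)=0$.
The sequence \eqref{odd} splits because
$H_2(\cH)^\theta=H_3(\cG)$ is free.
Lemma \ref{two} also gives $K_1(B)^\theta=\mu_1(H_1(\cH)^\theta)$
and, since $M(\cG)\subset M(\cH)$, $D(\iota K_0(B))=R$.
So $\Ima D\subset\frac12R$ by Proposition \ref{half}.

Suppose that $\Gamma$ has a fundamental class.
The two isomorphisms are row $3$ of the table.
The group $\Gamma$ is the fundamental group of
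an orientable torus bundle over the circle, so Poincar\'e duality gives
$H^j(\cG)\cong H_{3-j}(\cG)$, and HK follows.
The kernel of a surjection $\phi:\Gamma\to\Z$ is
poly-$\Z$ of Hirsch length two.
By Lemma \ref{two} for a point,
$\tau$ is integer-valued on $K_0(C^*(\Ker\phi))$.
Proposition \ref{average} and row $3$ now give $\Ima D=R$.
\end{proof}

\subsection{Hirsch length four}

\begin{proof}[Proof of Theorem \ref{main} (3)]
The assertion on $\mu_1\oplus\mu^1$ is row $4$.
By row $3$ for $\cH$ and \eqref{twist},
every element of $K_1(B)^\theta$ has the form $\mu_1(h)+\mu^0(f)$
with $\theta h=h$ and $\theta f=\ep f$.
Each of the two terms is fixed by $\theta$, and so lifts to $K_0(A)$.
Moreover $D(\iota K_0(B))=R$ by part (2).
The assertion on GL thus follows
from Propositions \ref{half} and \ref{top}.

For the exact sequences, let $\mu_{3-j}$ ($j=0,1$) be the composition of
Poincar\'e duality $H_{3-j}(\cH)\cong H^j(\cH)$ with $\mu^j$.
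In view of row $3$ and Lemma \ref{sequences},
we only need these maps to commute with $\theta$.
Duality commutes with $\theta$ up to the sign $\ep'$
by which $\theta$ acts on $H_3(\Lambda,\Z)$,
so by \eqref{twist} we must check that $\ep'=\ep$.
Row $3$ for a point gives
$K_1(C^*(\Lambda))=H_1(\Lambda,\Z)\oplus\Z\sfb$.
The assembly map $K_1(B\Lambda)\to K_1(C^*(\Lambda))$ is
a natural isomorphism for torsion-free amenable groups \cite{HiK},
so $K_1(C^*(\Lambda))\otimes\Q$ is also naturally isomorphic to
$H_1(\Lambda,\Q)\oplus H_3(\Lambda,\Q)$.
Computing the trace of $\theta$ in these two ways gives $\ep=\ep'$.
\end{proof}

\subsection{Hirsch length five}

\begin{proof}[Proof of Theorem \ref{main} (4)]
Row $4$ for $\cH$ gives a $\theta$-equivariant isomorphism
\begin{equation}\label{four}
\mu_1\oplus\mu^1:H_1(\cH)\oplus H^1(\cH)\to K_1(B).
\end{equation}
Hence $H_1(\cH)_\theta\to K_1(B)_\theta$ is injective.
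By part (3), $\mu_0$ is injective on $H_0(\cH)$.
Proposition \ref{hocommute} then shows that
$\mu_1$ is injective on $H_1(\cG)=[H_1\,|\,H_0]$.

Let $\Gamma=\Z^5$.
Part (3) for $\Z^4$ gives $D(\iota K_0(B))\subset\frac12R$.
It is therefore enough to lift each element of $K_1(B)^\theta$
to a class $c\in K_0(A)$ with $D(c)\in\frac12R$,
and we may treat the two summands of \eqref{four} separately.
Proposition \ref{half} deals with the first.
If $\eta\in H^1(\cH)^\theta$, then $\eta=\res[\xi]$ by \eqref{co},
and $\pm\mu^1[\xi]$ lifts $\mu^1(\eta)$ by Proposition \ref{cocommute}.
Proposition \ref{average} gives $D(\mu^1[\xi])\in R$,
because $\tau_*$ on $K_0(C^*(\Z^4))=K^0(\T^4)$ is the rank.
\end{proof}

\begin{remark}
For every torsion-free amenable group, $\tau$ is integer-valued on $K_0$
of the group $C^*$-algebra.
This follows from \cite{HiK} and Atiyah's $L^2$-index theorem;
see \cite{Sch}.
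With this additional input,
the hypothesis of Proposition \ref{average} always holds.
Also, for $\ep=1$ and arbitrary $\theta$,
the constant $d_\gamma$ in the proof of Proposition \ref{top} is an integer,
by \eqref{trace} for a point.
That proof then yields $D(c)\in R+D(\iota K_0(B))$.
So the arguments above give GL up to a factor of two
whenever $n\leq5$ and $\Gamma$ has a fundamental class.
For $n=4$ this answers the question in \cite[Remark 5.17]{Ma26}.
\end{remark}

\section{Chern classes on mapping tori}

For $\Gamma=\Z^N$ there is a still shorter argument
if one accepts Connes' description of the trace.
Let $\Omega:=X\times_{\Z^N}\R^N$ be the mapping torus,
so that $\check H^N(\Omega;\Z)\cong H_0(\cG)$.
The map $[f]\mapsto\hat f$ extends to a homomorphism
$I:\check H^N(\Omega;\Q)\to\Aff(M(\cG))$,
which sends integral classes to $R$.
By Connes' Thom isomorphism and index formula \cite{Co80,Co81},
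there is an isomorphism $\Phi:K^N(\Omega)\to K_0(A)$ with
\begin{equation}\label{Connes}
D(\Phi(x))=\pm I(\ch^{(N)}x),
\end{equation}
where $\ch^{(N)}$ is the component of the Chern character
in cohomological degree $N$.
An account for free minimal actions is given in \cite[Section 2]{KP};
this formula is not affected by the problem discussed in \cite{LRT}.

\begin{theorem}
For every action of $\Z^N$ on a Cantor set,
$\lfloor N/2\rfloor!\,\Ima D\subset R$.
In particular, GL holds for $N\leq3$,
and it holds up to a factor of two for $N=4,5$.
\end{theorem}

\begin{proof}
The component of the Chern character in degree $2k$ is $s_k/k!$,
where $s_k$ is Newton's polynomial in the Chern classes.
It has integer coefficients, and
$s_k=(-1)^{k-1}kc_k$ modulo products of classes of positive degree.
If $N=2m$, then $m!\ch^{(N)}x=s_m$ is integral.
If $N=2m+1$, regard $x$ as a reduced $K^0$-class
on the suspension of $\Omega$.
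Products of classes of positive degree vanish on a suspension.
Hence $\ch^{(N)}x$ corresponds to $(-1)^mc_{m+1}/m!$,
and again $m!\ch^{(N)}x$ is integral.
Now apply \eqref{Connes}.
\end{proof}

\begin{remark}
For even $N$ this is the argument of \cite[Remark 9.6]{ADRS}.
For odd $N$, the only addition is the vanishing of products,
familiar from the proof of Bott's integrality theorem for spheres.
It lowers the factor for $\Z^5$ from six to two.
\end{remark}

\end{document}
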